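\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Bulk-interface correspondence for magnetic Dirac equations in a mobility gap}
\author{Claude}
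\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-dimensional Dirac operators whose magnetic potential, mass and electric potential are arbitrary measurable functions of polynomial growth. In a spectral gap or a mobility gap, the Kubo formula for the Hall conductance converges without regularization, and its value lies in $\Z+\frac12$. When several such materials meet along a curved interface, the interface current averaged over a time $T$ equals a signed sum of their Hall conductances, up to $O(T^{-1+\eps})$. The same sum bounds the multiplicity of the absolutely continuous spectrum from below. As a consequence of half-integrality, no electric potential of polynomial growth can open a gap in the massless Dirac operator or localize it.
\end{abstract}

\section{Introduction}\label{sec:intro}

When two insulators with different Hall conductances are placed side by side, their common boundary carries a net current in one direction. The bulk-interface correspondence asserts that this current is the difference of the two Hall conductances. The principle is expected to hold whatever the shape of the boundary, and in the presence of disorder. In quantum Hall samples the disorder is in fact strong enough to fill the spectral gaps with localized states, so that the Fermi energy lies only in a \emph{mobility gap} \cite{BES}. This paper proves the correspondence in that generality for the Dirac equation, which is the low-energy model of graphene and related materials.

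Our starting point is the work of Quinn and Bal \cite{QB} on the operator
\begin{equation}\label{eq:QB}
H=D_x\sigma_1+(D_y-xB(x))\sigma_2+m(x)\sigma_3+V(x)
\end{equation}
in $L^2(\R^2;\C^2)$, where $D=-i\nabla$ and the $\sigma_j$ are the Pauli matrices. The smooth functions $B,m,V$ equal constants $B_\pm\ne0$, $m_\pm$, $V_\pm$ for large $\pm x$, and these constants define two bulk operators $H_\pm$. Let $\fs$ be the set of smooth real functions on $\R$ that equal $0$ near $-\infty$ and $1$ near $+\infty$. Take $P=P(y)\in\fs$, and take $\varphi\in\fs$ with $\varphi'$ supported in a common gap of $H_\pm$ that contains $\alpha$. Theorems 2.1 and 3.5 of \cite{QB} state that
\begin{gather}
2\pi\sigma_I=I_--I_+,\qquad \sigma_I:=\Tr i[H,P]\varphi'(H),\label{eq:QBformula}\\
I_\pm=\sgn(B_\pm)\sgn(\alpha-V_\pm-m_\pm\sgn B_\pm)\big(N_\pm+\tfrac12\big),\label{eq:QBI}
\end{gather}
where $N_\pm$ is the number of integers $n\ge1$ with $2n|B_\pm|+m_\pm^2<(\alpha-V_\pm)^2$. The proof follows eigenvalue branches after a Fourier transform in $y$. It leaves open whether each of the half-integers $I_\pm$ is an invariant.

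We consider all operators of the form
\begin{equation}\label{eq:H}
H=H_0+Q(r),\qquad H_0:=D_x\sigma_1+D_y\sigma_2,\qquad |Q(r)|\le C\aver r^{q}.
\end{equation}
Here $r=(x,y)$, $\aver r=(1+|r|^2)^{1/2}$, the exponent $q$ is arbitrary, and $Q=-A_1\sigma_1-A_2\sigma_2+m\sigma_3+V$ is a measurable Hermitian matrix function. No regularity, translation invariance or ergodicity is assumed. Let $\chi_a$ be the indicator of the unit square centered at $a\in\Z^2$. We call a bounded operator $A$ \emph{local} if there is $\nu\ge0$ such that
\begin{equation}\label{eq:local}
\norm{\chi_aA\chi_b}\le C_N\aver a^\nu\aver{a-b}^{-N}\qquad\text{for all }a,b\in\Z^2\text{ and all }N.
\end{equation}
We say that $H$ is \emph{localized} in a bounded open interval $\Delta$ if \eqref{eq:local} holds for $A=h(H)$, with the same constants for all Borel functions $h$ with $|h|\le\one_\Delta$. This is the deterministic notion of a mobility gap from \cite{EGS}, with rapid decay in place of exponential decay. It holds trivially if $\Delta$ is a spectral gap. We allow eigenvalues of infinite multiplicity in $\Delta$.

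In a spectral gap, much is known. The half-integer Hall conductance of the Dirac operator with constant mass is classical; see \cite{GL,Bal19} and their references. The half-plane with a constant magnetic field is treated in \cite{CMS}. Bal \cite{Bal26} recently extended \eqref{eq:QBformula} to magnetized systems of any order and identified the bulk terms with Hall conductivities per unit area, which answers the above question for \eqref{eq:QB}. His formula concerns smooth coefficients that are constant outside a straight strip, and he shows that it survives large perturbations that keep the bulk gaps open. Curved interfaces were treated by Drouot and Zhu \cite{DZ} on the lattice, and by Martinian and Stoiber \cite{MS}, who use relative bulk invariants for unbounded Hamiltonians such as Dirac operators.

In a mobility gap, the equality of bulk and edge conductances is due to Elgart, Graf and Schenker \cite{EGS} on the lattice and to Taarabt \cite{Taarabt} for magnetic Schr\"odinger operators. There the edge current is regularized, for instance by a time average, and the edge is moved to infinity. An index version is proved in \cite{BSS}. Becker and Yang \cite{BY} showed that a nonzero index forces absolutely continuous edge spectrum in a mobility gap, extending the spectral gap result of \cite{BW}. These mobility gap results concern straight edges and operators that are bounded below. Dirac operators are not bounded below, and their Fermi projections are not locally compact.

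The main result of this paper, Theorem \ref{thm:main}, is the correspondence for the whole class \eqref{eq:H}, in a mobility gap, for curved interfaces between any finite number of phases. The interface stays fixed, and the time-averaged current converges at the rate $O(T^{-1+\eps})$. The bulk terms are given by the ordinary Kubo trace, which we show to be well defined and half-integer (Theorem \ref{thm:bulk}). Theorem \ref{thm:ac} extends the multiplicity bound of \cite{BY} to this setting. To our knowledge, these mobility gap results are the first for continuum Dirac operators, and the current formula is the first for a curved interface in a mobility gap. Localization of the bulks is a hypothesis throughout. We do not treat the higher-order systems of \cite{Bal26} or the pseudo-differential perturbations of \cite{QB}.

The paper is organized as follows. Section \ref{sec:bulk} studies the Kubo trace as a cubic functional on approximate projections, in the spirit of Kitaev \cite{Kitaev}. The key step is a Stokes formula (Lemma \ref{lem:stokes}), which shows that high energies contribute no boundary term. Section \ref{sec:observable} treats the interface. It uses spatial cutoffs that are corrected so as to nearly commute with $H$, an idea related to \cite{EGS} and to the dressed charges of \cite{BBDF}. Appendix \ref{sec:app} contains the operator calculus used in both sections.

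\section{Bulk analysis}\label{sec:bulk}

Let $\Pi_E:=\one_{(-\infty,E)}(H)$ be the Fermi projection. Fix $\Lambda\in\fs$ and set $\Lambda_1=\Lambda(x)$, $\Lambda_2=\Lambda(y)$.

\begin{theorem}\label{thm:bulk}
Let $H$ be as in \eqref{eq:H} and suppose that $\Pi_E$ is local. Then the operator in
\begin{equation}\label{eq:Kubo}
I(H;E):=2\pi i\Tr\Pi_E\big[[\Pi_E,\Lambda_1],[\Pi_E,\Lambda_2]\big]
\end{equation}
is trace-class, $I(H;E)$ does not depend on $\Lambda$, and $I(H;E)\in\Z+\frac12$.

If $H$ is localized in $\Delta$, then $\Pi_E$ is local for every $E\in\Delta$. The function $I(H;\cdot)$ is then piecewise constant on $\Delta$, and it can jump only at eigenvalues of infinite multiplicity.
\end{theorem}

Since a half-integer cannot vanish, time-reversal symmetry is incompatible with localization.

\begin{corollary}\label{cor:deloc}
Let $H=H_0+V$ with $V$ real, measurable and of polynomial growth, and let $E\in\R$. Then $\Pi_E$ is not local, and it satisfies no bound $\norm{\chi_a\Pi_E\chi_b}\le C\aver{a-b}^{-s}$ with $s>2$. In particular, the spectrum of $H$ is $\R$, and $H$ is not localized in any interval.
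\end{corollary}

The exponent is optimal, as the bound holds with $s=2$ for $V=0$ and $E=0$. The absence of localization was predicted in the physics literature; see \cite{NKR}. The existence of spectral gaps for such operators is raised as an open question in \cite{SU}.

\medskip
We now set up the proofs. Let $C_b^\infty$ be the space of smooth real functions on $\R^2$ that are bounded together with all their derivatives, and put $Z_f:=\supp\nabla f$. Let $\BB_L$ be the open ball of radius $L$ about the origin. Following \cite{DZ}, we call two sets $Z,Z'\subset\R^2$ \emph{transverse} if
\[
|r-r'|\ge c|r|^\delta-C\qquad\text{for all }r\in Z,\ r'\in Z',
\]
for some $c,C>0$ and $0<\delta\le1$. Equivalently, $d(r,Z)+d(r,Z')\ge c'|r|^\delta-C'$ on $\R^2$. A bounded set is transverse to every set.

Let $\norm{\cdot}_p$ be the Schatten norm, with $\norm\cdot_\infty$ the operator norm. We write $\cL^p(Z)$ for the space of bounded operators $A$ such that, for some $\nu\ge0$ and all $N$,
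\begin{equation}\label{eq:Lp}
\norm{\chi_aA\chi_b}_p\le C_N\aver a^\nu\aver{a-b}^{-N}\aver{d(a,Z)}^{-N}.
\end{equation}
We set $\cL^p:=\cL^p(\R^2)$ and $\cL^p(Z,Z'):=\cL^p(Z)\cap\cL^p(Z')$. A family is \emph{bounded} in $\cL^p(Z)$ if \eqref{eq:Lp} holds with common constants; the set $Z$ may vary within the family. A sequence \emph{converges} in $\cL^p(Z)$ if it is bounded and each of its blocks converges in $\norm\cdot_p$. The elementary rules (R1)--(R4) of Appendix \ref{sec:app} are used throughout. In particular, products obey H\"older's inequality, and the elements of $\cL^1(Z,Z')$ are trace-class when $Z$ and $Z'$ are transverse.

Time reversal is the antiunitary map $\cT\psi=i\sigma_2\bar\psi$. It commutes with $H_0$ and with real functions, and it anticommutes with each $\sigma_j$. An anti-self-adjoint trace-class operator that commutes with $\cT$ has trace zero, because its trace is both imaginary and real.

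We call an operator $F$ \emph{admissible} if
\[
F=\varphi(H)+K,\qquad H\text{ as in \eqref{eq:H}},\quad\varphi\in\fs,\quad K=K^*\in\cL^1 .
\]
By Lemma \ref{lem:fc}(c), the function $\varphi$ may be chosen freely. If $\Pi_E$ is local, then $1-\Pi_E$ is admissible. Indeed, $h=\one_{[E,\infty)}-\varphi$ has compact support and $h(H)\in\cL^\infty$, so that $h(H)=\Phi(H)h(H)\in\cL^1$ for $\Phi\in C_c^\infty(\R)$ equal to $1$ on $\supp h$. Two admissible operators $F=\varphi(H)+K$ and $F'=\varphi(H')+K'$ \emph{agree off} a closed set $S$ if $Q=Q'$ off $S$ and $K-K'\in\cL^1(S)$. For $f,g\in C_b^\infty$ we write
\[
G:=F-F^2,\qquad F_0:=\varphi(H_0),\qquad M:=F-F_0,\qquad C(F;f,g):=\big[[F,f],[F,g]\big].
\]

\begin{lemma}\label{lem:basic}
Let $F$ be admissible.
\begin{itemize}
\item[(a)] $G\in\cL^1$, $M\in\cL^3$, $[F,f]\in\cL^3(Z_f)$ and $[M,f]\in\cL^{3/2}(Z_f)$.
\item[(b)] $C(F;f,g)\in\cL^1(Z_f,Z_g)$. If $Z_f$ and $Z_g$ are transverse, then $\Tr C(F;f,g)=0$.
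\item[(c)] If $F$ and $F'$ agree off $S$, then $G-G'\in\cL^1(S)$ and
\[
FC(F;f,g)-F'C(F';f,g)\in\cL^1(S,Z_g).
\]
\end{itemize}
All bounds are uniform for $f,g$ in bounded subsets of $C_b^\infty$.
\end{lemma}

\begin{proof}
Part (a) and the first claim of (c) follow from Lemma \ref{lem:fc} and the identity
\[
G=(\varphi-\varphi^2)(H)+K-\varphi(H)K-K\varphi(H)-K^2 .
\]
For (b) we write
\begin{equation}\label{eq:Csplit}
C(F;f,g)=C(F_0;f,g)+\big[[M,f],[F,g]\big]+\big[[F_0,f],[M,g]\big].
\end{equation}
The first term is in $\cL^1(Z_f,Z_g)$ by Lemma \ref{lem:free}, and the others are by (a). In the transverse case, the first term has trace zero by time reversal, and the others by cyclicity. Finally, in (c) we have $F-F'\in\cL^3(S)$ and $[F-F',f]\in\cL^{3/2}(S,Z_f)$ for every $f$. We conclude by using \eqref{eq:Csplit} with $F'$ and $F-F'$ in place of $F_0$ and $M$.
\end{proof}

When $Z_f$ and $Z_g$ are transverse, we may therefore define
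\[
\Theta(F;f,g):=\Tr FC(F;f,g),\qquad \deg(f,g):=\int_{\R^2}df\wedge dg .
\]
Both are bilinear and antisymmetric in $(f,g)$. The number $\Theta$ is imaginary, and so it changes sign when $F$ is replaced by $\cT F\cT^{-1}$. With $X:=[F,f]$ and $\{A,B\}:=AB+BA$, we also define
\begin{equation}\label{eq:J}
J_f(F):=X-\big[F,[F,X]\big]=2\{G,X\}+\big\{\tfrac12-F,[G,f]\big\}.
\end{equation}
The second expression is checked by expanding. It shows that $J_f(F)\in\cL^1(Z_f)$, and that $J_f(F)=0$ if $F$ is a projection.

\begin{lemma}\label{lem:stokes}
Let $F$ be admissible and let $f,w\in C_b^\infty$, with $\supp w$ transverse to $Z_f$. Then
\[
\Theta(F;f,w)=\Tr wJ_f(F).
\]
\end{lemma}

\begin{proof}
For $F=F_0$, both sides are imaginary and invariant under $\cT$, so both vanish.

Suppose next that $M\in\cL^1$. Let $A_1,A_2,A_3\in\{F_0,M\}$, with at least one of them equal to $M$. The product of $A_1$, $[A_2,f]$, $A_3$ and $w$ is trace-class in any order. Hence
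\[
\Tr A_1\big[[A_2,f],[A_3,w]\big]=-\Tr w\big[A_3,[A_1,[A_2,f]]\big].
\]
Summing these seven identities gives
\[
\Theta(F;f,w)-\Theta(F_0;f,w)=\Tr w\big(J_f(F)-J_f(F_0)\big)-\Tr w[M,f].
\]
The last trace vanishes by (R4), which proves the lemma in this case.

In general, let $u_n:=u(D/n)$, where $u\in C_c^\infty(\R^2)$ is real and $u(0)=1$. Each $u_n$ lies in $\cL^1$ and commutes with $F_0$. The sequence is bounded in $\cL^\infty$ and tends to $1$ strongly. Thus $u_nA\to A$ and $Au_n\to A$ in $\cL^p(Z)$ whenever $A\in\cL^p(Z)$ and $p<\infty$. The kernel of $[u_n,f]$ is bounded by $C_Nn\aver{n(r-r')}^{-N}$. Its blocks have operator norm $O(n^{-1})$ and Hilbert--Schmidt norm $O(1)$, both with rapid decay in $|a-b|$. By interpolation and the argument of (R2),
\[
[u_n,f]\to0\quad\text{in }\cL^3(Z_f),
\]
and likewise with $w$ in place of $f$.

Put $M_n:=u_nMu_n$. The lemma holds for $F_n:=F_0+M_n$. We have $M_n\to M$ in $\cL^3$ and $[M_n,f]\to[M,f]$ in $\cL^{3/2}(Z_f)$, and likewise for $w$. So \eqref{eq:Csplit} gives $\Theta(F_n;f,w)\to\Theta(F;f,w)$. Since $u_n$ commutes with $F_0$, the operators $G_n=F_n-F_n^2$ and $G_0=F_0-F_0^2$ satisfy
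\[
G_n=G_0+u_n(G-G_0)u_n+E_n,\qquad E_n:=u_nM(1-u_n^2)Mu_n .
\]
The second term tends to $G-G_0$ in $\cL^1$, and $E_n\to0$ in $\cL^{3/2}$. Expand $[E_n,f]$ by the Leibniz rule. Apart from factors bounded in $\cL^\infty$, each term contains either three factors from $\cL^3$, or one from $\cL^3$ and one from $\cL^{3/2}$. In each term one of these factors tends to zero, so $[E_n,f]\to0$ in $\cL^1(Z_f)$. The second expression in \eqref{eq:J} now shows that $J_f(F_n)\to J_f(F)$ in $\cL^1(Z_f)$, and the result follows.
\end{proof}

For an admissible projection $F$, define $I(F):=-2\pi i\,\Theta(F;\Lambda_1,\Lambda_2)$. By Lemma \ref{lem:basic}(b),
\[
I(H;E)=I(1-\Pi_E).
\]
The next lemma is the analogue of the intersection number formulas of \cite{DZ,MS}.

\begin{lemma}\label{lem:degree}
If $F$ is an admissible projection and $Z_f,Z_g$ are transverse, then
\[
-2\pi i\,\Theta(F;f,g)=I(F)\deg(f,g).
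\]
In particular, $I(F)$ does not depend on $\Lambda$.
\end{lemma}

\begin{proof}
It suffices to show that $\beta(f,g):=\Theta(F;f,g)$ is a fixed multiple of $\deg(f,g)$. By Lemma \ref{lem:stokes}, $\beta(f,g)=0$ whenever the support of one function is transverse to the support of the gradient of the other. The same is true of $\deg$.

Suppose first that $f$ and $g$ are homogeneous of degree zero outside a ball. Then $\beta$ and $\deg$ depend only on the one-forms $df$ and $dg$ on the circle at infinity, and these have disjoint supports. Call a one-form a \emph{bump} if it has integral one and is supported in a short arc. By bilinearity we may assume that $df=\omega-\omega'$ and $dg=\gamma-\gamma'$, where the arcs of the bumps $\omega,\omega'$ are disjoint from those of the bumps $\gamma,\gamma'$.

Replace $\omega$ by another bump in the same component of the complement of the arcs of $\gamma,\gamma'$. This changes $f$ by a function supported in that component, up to a constant, so it changes neither $\beta$ nor $\deg$. The same holds for the other three bumps. Hence $\beta=\deg=0$ if the two pairs are not linked on the circle. If they are linked, we can move the bumps one at a time to a standard position. Then $(\beta,\deg)=\pm(\beta_0,1)$ for a fixed number $\beta_0$, with the sign given by the cyclic order. Thus $\beta=\beta_0\deg$ for homogeneous pairs.

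For general $f,g$, let $\kappa$ be smooth and nondecreasing, with $\kappa(s)=s$ for $s\le1$ and $\kappa(s)=2$ for $s\ge3$. Put $\pi_R(r):=R\kappa(|r|/R)\,r/|r|$, $f_R:=f\circ\pi_R$ and $g_R:=g\circ\pi_R$. These functions are bounded in $C_b^\infty$ and homogeneous outside $\BB_{3R}$. If $r\in Z_{f_R}$, $r'\in Z_{g_R}$ and $|r-r'|\le|r|/2$, then
\[
C\min(1,R/|r|)\,|r-r'|\ge|\pi_Rr-\pi_Rr'|\ge c\min(|r|,R)^\delta-C .
\]
So for large $R$ the sets $Z_{f_R}$ and $Z_{g_R}$ are transverse with uniform constants, and $df_R\wedge dg_R=df\wedge dg$. By (R3), the blocks of $FC(F;f_R,g_R)$ obey a summable bound that is independent of $R$. Since $f-f_R$ and $g-g_R$ vanish on $\BB_R$, Lemma \ref{lem:basic}(b) shows that these blocks converge to those of $FC(F;f,g)$. Hence $\beta(f,g)=\lim\beta(f_R,g_R)=\beta_0\deg(f,g)$.
\end{proof}

Integers enter through the following index formula.

\begin{lemma}\label{lem:index}
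Let $F$ be admissible with $G\in\cL^1(\{x=0\})$. Put $f=\Lambda_2$ and $U=e^{2\pi iF}$. Then
\[
2\pi i\Tr J_f(F)=\Tr U^*[U,f]\in\Z .
\]
\end{lemma}

\begin{proof}
The operators $[G,f]$, $XG$ and $GX$ are trace-class. For an entire function $p$, put
\[
\tau_1(p):=\Tr p(F)[G,f],\qquad\tau_2(p):=\Tr p(F)XG .
\]
Let $e(\lambda)=\lambda-\lambda^2$ and $s(\lambda)=1-2\lambda$. By \eqref{eq:J}, $\Tr J_f(F)=\tau_1(s)+4\tau_2(1)$. Since $[G,f]=X-FX-XF$, cyclicity gives $\tau_1(pe)=\tau_2(ps)$. Together with $s^2+4e=1$, this implies that for all entire $p_1,p_2$,
\begin{equation}\label{eq:tau}
\tau_1(p_1)+\tau_2(p_2)=\tau_1(ps)+4\tau_2(p),\qquad p:=p_1s+p_2e .
\end{equation}
Write $e^{2\pi i\lambda}-1=b(\lambda)e(\lambda)$ with $b$ entire. Then $[U,f]=b(F)[G,f]+[b(F),f]G$. We expand $b$ in a power series and use $[F^n,f]G=\sum_{j=0}^{n-1}F^jXGF^{n-1-j}$. This shows that $[U,f]$ is trace-class and that
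\[
\Tr U^*[U,f]=\tau_1(e^{-2\pi i\lambda}b)+\tau_2(e^{-2\pi i\lambda}b').
\]
For this pair, $p=e^{-2\pi i\lambda}(be)'=2\pi i$. So \eqref{eq:tau} gives the asserted equality.

Let $f_0:=\one_{\{y>0\}}$. The function $f-f_0$ is supported in a horizontal strip, so $(U-1)(f-f_0)$ and $(f-f_0)(U-1)$ are trace-class. By cyclicity, $\Tr U^*[U,f-f_0]=0$. Finally, $U^*[U,f_0]=f_0-U^*f_0U$ is a trace-class difference of two projections. The trace of such a difference is an integer \cite{ASS}.
\end{proof}

The last lemma of this section exploits localization. Its first part provides a conserved version of any cutoff.

\begin{lemma}\label{lem:conserved}
Let $H$ be localized in $\Delta$. There is a linear map $g\mapsto\tilde g$ from $C_b^\infty$ to the bounded self-adjoint operators with the following properties.
\begin{itemize}
\item[(a)] The operator $\tilde g$ commutes with $h(H)$ for every bounded Borel function $h$ that vanishes off $\Delta$. The difference $Y:=g-\tilde g$ lies in $\cL^1(Z_g)$, uniformly for $g$ in bounded subsets of $C_b^\infty$. If $0\le g\le1$, then $0\le\tilde g\le1$. If $\Delta$ contains no spectrum of $H$, then $Y=0$.
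\item[(b)] Let $Z_f,Z_g$ be transverse. There is a constant $c$ such that
\begin{equation}\label{eq:linear}
\Theta(F;f,g)-\Tr YJ_f(F)=c-\Tr Y[F,f]
\end{equation}
for every $F=\phi(H)$, where $\phi$ is a bounded real Borel function equal to $0$ to the left of $\Delta$ and to $1$ to the right of $\Delta$.
\item[(c)] If moreover $\varphi\in\fs$ and $\supp\varphi'\subset\Delta$, then
\[
-2\pi i\Big(\Theta(\varphi(H);f,g)-\Tr YJ_f(\varphi(H))\Big)=\deg(f,g)\int\varphi'(E)I(H;E)\,dE .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The operators $h(H)$ with $|h|\le\one_\Delta$ are bounded in $\cL^1$, because $h(H)=\Phi(H)h(H)$ for a fixed $\Phi\in C_c^\infty(\R)$. In particular, every $F$ in (b) is admissible, and $\Pi_E$ is local for $E\in\Delta$.

(a) Put $\kappa(\lambda):=(\lambda-\inf\Delta)\one_\Delta(\lambda)$ and $U_t:=e^{it\kappa(H)}$. Let $\tilde g$ be the weak limit of $\frac1n\int_0^nU_tgU_t^*\,dt$ along a fixed free ultrafilter on $\mathbb N$. Then $\tilde g$ commutes with every $U_t$, and hence with every bounded Borel function of $\kappa(H)$. These functions include the operators $h(H)$. The family $g-U_tgU_t^*=[g,U_t-1]U_t^*$ is bounded in $\cL^1(Z_g)$, and bounds on the trace norm survive averages and weak limits. The remaining claims are immediate.

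(b) Let $\Pi_\Delta:=\one_\Delta(H)$ and $\Pi_>:=\one_{[\sup\Delta,\infty)}(H)$. By (a), we have $[F,g]=[F,Y]+W$, where $W:=[\Pi_>,\tilde g]$ does not depend on $\phi$ and satisfies $\Pi_\Delta W=W\Pi_\Delta=0$. Since $Y\in\cL^1(Z_g)$, cyclicity gives
\[
\Tr F\big[X,[F,Y]\big]=-\Tr Y\big[F,[F,X]\big]=\Tr Y\big(J_f(F)-X\big).
\]
The remaining operator $F[X,W]$ is thus trace-class. Its compression to $\Ran\Pi_\Delta$ vanishes. Its compression to the orthogonal complement equals that of $\Pi_>[[\Pi_>,f],W]$. So its trace $c$ does not depend on $\phi$.

(c) Apply \eqref{eq:linear} to the projection $F=1-\Pi_E$ and use Lemma \ref{lem:degree}. This gives
\begin{equation}\label{eq:IE}
\deg(f,g)\,I(H;E)=-2\pi i\big(c-\Tr Y[1-\Pi_E,f]\big).
\end{equation}
The sum $\Tr Y[F,f]=\sum_{a,b}\Tr\chi_aY\chi_b[F,f]\chi_a$ converges uniformly in $\phi$ for $|\phi|\le1$, and each of its terms is weakly continuous in $F$. We may therefore integrate \eqref{eq:IE} against $\varphi'(E)$ under the trace. Since $\int\varphi'(E)(1-\Pi_E)\,dE=\varphi(H)$, the claim follows from \eqref{eq:linear}.
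\end{proof}

From now on we fix $\theta\in C_c^\infty(\BB_2)$ with $0\le\theta\le1$ and $\theta=1$ on $\BB_1$, and we write $\theta_L(r):=\theta(r/L)$ for $L\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
The trace-class property and the independence of $\Lambda$ are contained in Lemmas \ref{lem:basic} and \ref{lem:degree}. We prove that
\begin{equation}\label{eq:half}
I(F)\in\Z+\tfrac12\qquad\text{for every admissible projection }F.
\end{equation}

Let $F_\pm=\varphi(H_0+Q_\pm)+K_\pm$ be two admissible projections, and let $\one_\pm$ be the indicator of $\{\pm x>0\}$. We glue them by setting
\[
F:=\varphi(H_0+\one_+Q_++\one_-Q_-)+\one_+K_+\one_++\one_-K_-\one_- .
\]
Then $F$ agrees with $F_\pm$ off $\{\pm x\le0\}$. Lemma \ref{lem:basic}(c) shows that $G\in\cL^1(\{x=0\})$. Put
\[
f=\Lambda_2,\qquad g_{\pm,L}:=(1-\theta_L)\,\Lambda(\pm x-\aver y),\qquad w_L:=1-g_{+,L}-g_{-,L},
\]
so that $\deg(f,g_{\pm,L})=\mp1$. By Lemmas \ref{lem:stokes} and \ref{lem:basic}(c) and by (R3),
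\[
\Tr w_LJ_f(F)=-\sum_\pm\Theta(F;f,g_{\pm,L})=-\sum_\pm\Theta(F_\pm;f,g_{\pm,L})+O(L^{-\infty}).
\]
Letting $L\to\infty$ and using Lemmas \ref{lem:degree} and \ref{lem:index}, we obtain
\begin{equation}\label{eq:diff}
I(F_-)-I(F_+)=\Tr U^*[U,f]\in\Z .
\end{equation}

It remains to compute one value. Take $Q_\pm=\pm\sigma_3$, $K_\pm=0$, and $\varphi'$ supported in a small neighborhood of $0$. The glued Hamiltonian is $H_1+D_y\sigma_2$, where $H_1:=D_x\sigma_1+\sgn(x)\sigma_3$ anticommutes with $\sigma_2$. On $L^2(\R;\C^2)$, the operator $H_1$ has the isolated simple eigenvalue $0$, with eigenfunction $e^{-|x|}v$ where $\sigma_2v=v$. On $\ker H_1\otimes L^2(\R_y)$, the glued Hamiltonian equals $D_y$. On the orthogonal complement, its square $H_1^2+D_y^2$ is bounded below by a positive constant. So $U$ equals $u(D_y)$ with $u=e^{2\pi i\varphi}$ on the first subspace, and equals $1$ on the second. Let $k$ be the convolution kernel of $u(D_y)-1$. Using $\int(\Lambda(y-s)-\Lambda(y))\,dy=-s$, we find
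\[
\Tr U^*[U,f]=-\int s|k(s)|^2ds=\frac1{2\pi i}\int\bar u\,u'=1 .
\]
Time reversal exchanges $F_+$ and $F_-$, so $I(F_\pm)=\mp\frac12$. Together with \eqref{eq:diff}, this proves \eqref{eq:half}.

Finally, let $H$ be localized in $\Delta$, and use \eqref{eq:IE} with $f=\Lambda_1$ and $g=\Lambda_2$. It shows that $I(H;\cdot)$ is left-continuous and has right limits. Being half-integer valued, it is piecewise constant. Its jump at $E$ is a multiple of $\Tr Y[\Pi,f]$, where $\Pi=\one_{\{E\}}(H)$. If $\Pi$ has finite rank, then
\[
\Tr Y[\Pi,f]=\Tr[Y,\Pi]f=\Tr[g,\Pi]f=\Tr\Pi[f,g]=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deloc}]
An admissible projection that commutes with $\cT$ would satisfy $I(F)=-I(F)$, contrary to \eqref{eq:half}. Since $H$ commutes with $\cT$, the projection $\Pi_E$ is not local.

Now suppose that the bound with $s>2$ holds. By the Schur test, $\Pi^R:=\sum_{|a-b|\le R}\chi_a\Pi_E\chi_b$ tends to $\Pi_E$ in norm. Let $\Phi\in C_c^\infty(\R)$ be real and equal to $1$ on the support of $\one_{[E,\infty)}-\varphi$. The operator
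\[
F:=\varphi(H)+\Phi(H)\big(1-\Pi^R-\varphi(H)\big)\Phi(H)=1-\Pi_E+\Phi(H)(\Pi_E-\Pi^R)\Phi(H)
\]
is admissible and commutes with $\cT$. For large $R$, its spectrum does not contain $\frac12$.

By Lemma \ref{lem:fc}(a), $F$ satisfies \eqref{eq:local} with $\nu=0$. This property says that all iterated commutators with the operators $\sum_aa_1\chi_a$ and $\sum_aa_2\chi_a$ are bounded. It therefore passes to the resolvents of $F$ and to holomorphic functions of $F$. Let $\gamma(\lambda)$ equal $1/\lambda$ for $\Re\lambda>\frac12$ and $1/(\lambda-1)$ for $\Re\lambda<\frac12$. Then $\one_{(1/2,\infty)}(F)=F+G\gamma(F)$ is an admissible projection that commutes with $\cT$. This is a contradiction.
\end{proof}

\section{Physical observable}\label{sec:observable}

Let $H=H_0+Q$ and $H_j=H_0+Q_j$, $1\le j\le k$, be operators of the form \eqref{eq:H}. We assume that there are disjoint open sets $\Omega_1,\dots,\Omega_k$ with
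\[
Q=Q_j\quad\text{on }\Omega_j .
\]
The \emph{interface} is $\Gamma:=\R^2\setminus\bigcup_j\Omega_j$. It may be curved, thick or branched, and $Q$ is arbitrary on it.

The current is measured across a \emph{cut}. This is a function $P\in C_b^\infty$ with $0\le P\le1$ that takes only the values $0$ and $1$ off $Z_P$, and such that $Z_P$ is transverse to $\Gamma$. For large $R$, put
\[
n_j:=-\int_{\Omega_j\cap\partial\BB_R}dP\in\Z ,
\]
with the circle oriented counterclockwise. This integer counts with signs the ends of the cut that lie in $\Omega_j$, and $\sum_jn_j=0$. For \eqref{eq:QB} with $P=P(y)\in\fs$, we have $n_\pm=\mp1$.

In a mobility gap, $[H,P]\varphi'(H)$ need not be trace-class, because of bulk states along the cut. We therefore introduce a \emph{window}. This is a function $w\in C_b^\infty$ with $0\le w\le1$ such that $\supp w$ is transverse to $Z_P$, while $\supp(1-w)$ is disjoint from $\Gamma$ and transverse to it. Windows exist: mollify at unit scale the indicator of $\{d(r,\Gamma)\le2+|r|^{\delta'}\}$, with $\delta'>0$ small. For \eqref{eq:QB}, a smoothed double cone about the $y$-axis will do. As in \cite{EGS}, we remove the persistent currents of localized states by averaging in time:
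\begin{equation}\label{eq:sigmaT}
\sigma_I(T):=\frac1T\int_0^T\Tr w\,\varphi'(H)\,e^{itH}i[H,P]e^{-itH}\,dt=\frac1T\Tr w\,\varphi'(H)\big(P(T)-P\big),
\end{equation}
where $P(T):=e^{iTH}Pe^{-iTH}$. The operator under the integral is trace-class, locally uniformly in $t$. Indeed, $\varphi'(H)e^{itH}\in\cL^1$ by Lemma \ref{lem:fc}(c), and $[H,P]=-i\sigma\cdot\nabla P$ is supported in $Z_P$.

\begin{theorem}\label{thm:main}
Suppose that $H_1,\dots,H_k$ are localized in $\Delta$, and let $\varphi\in\fs$ with $\supp\varphi'\subset\Delta$. Define the integer-valued function
\[
\cN(E):=\sum_{j=1}^kn_j\,I(H_j;E),\qquad E\in\Delta .
\]
Then for every window $w$ and every $\eps>0$,
\begin{equation}\label{eq:main}
2\pi\sigma_I(T)=\int\varphi'(E)\,\cN(E)\,dE+O(T^{-1+\eps})\qquad\text{as }T\to\infty .
\end{equation}
If no $H_j$ has an eigenvalue of infinite multiplicity in $\Delta$, then $\cN$ is constant and $2\pi\sigma_I(T)\to\cN$. If no $H_j$ has spectrum in $\Delta$, then $[H,P]\varphi'(H)$ is trace-class and
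\[
2\pi\Tr i[H,P]\varphi'(H)=\cN .
\]
\end{theorem}

Without translation invariance there are no branches of spectrum to count. The following result takes the place of the spectral flow.

\begin{theorem}\label{thm:ac}
Suppose that $H_1,\dots,H_k$ are localized in $\Delta$. Then for almost every $E\in\Delta$, the absolutely continuous spectrum of $H$ has multiplicity at least $|\cN(E)|$.
\end{theorem}

The mass wall in the proof of Theorem \ref{thm:bulk} attains this bound near $E=0$.

We prepare the proofs as follows. Put $g_j:=(1-w)\one_{\Omega_j}\in C_b^\infty$. Then $\supp g_j$ is transverse to $\Omega_j^c$, and $Z_{g_j}\subset\supp w$. By Stokes' theorem $\deg(P,g_j)=n_j$, so $n_j$ does not depend on $R$. Define
\[
g_{j,L}:=(1-\theta_L)g_j,\qquad w_L:=1-\sum_jg_{j,L}.
\]
Let $\tilde g_{j,L}=g_{j,L}-Y_{j,L}$ be given by Lemma \ref{lem:conserved} for the operator $H_j$. The corrected window is
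\[
\tilde w_L:=1-\sum_j\tilde g_{j,L}=w_L+\sum_jY_{j,L}.
\]
Uniformly in $L$, we have
\begin{equation}\label{eq:classes}
\tilde g_{j,L}\in\cL^\infty(\supp g_j\setminus\BB_L),\qquad Y_{j,L}\in\cL^1(\supp g_j\setminus\BB_L,\ \supp w\cup\BB_{2L}),
\end{equation}
and $\tilde w_L\in\cL^\infty(\supp w\cup\BB_{2L})$. We write $\approx$ for equality up to $O(L^{-\infty})$, in trace norm in the case of operators.

\begin{lemma}\label{lem:commute}
Let $\rho\in C_c^\infty(\Delta)$, and let $b$ be smooth with $b'\in C_c^\infty(\R)$. Then
\begin{itemize}
\item[(a)] $[\tilde w_L,\rho(H)]\approx0$;
\item[(b)] $\norm{[\tilde w_L\rho(H),e^{itH}]}_1\le\aver t\,O(L^{-\infty})$, uniformly in $t\in\R$;
\item[(c)] $\Tr\tilde w_L\rho(H)[b(H),P]\approx\Tr\tilde w_L(\rho b')(H)[H,P]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:conserved}(a), $[\tilde g_{j,L},\rho(H)]=[\tilde g_{j,L},\rho(H)-\rho(H_j)]$. Since $\rho(H)-\rho(H_j)\in\cL^1(\Omega_j^c)$, the claim follows from \eqref{eq:classes} and (R3).

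(b) Choose real $\Phi,\Psi\in C_c^\infty(\Delta)$ with $\Phi=1$ on $\supp\rho$ and $\Psi(\lambda)=\lambda$ on $\supp\Phi$. Then $\Phi(H)e^{itH}=\Phi(H)e^{it\Psi(H)}$, and $\norm{[\tilde w_L,e^{it\Psi(H)}]}_1\le|t|\,\norm{[\tilde w_L,\Psi(H)]}_1$. By (a), up to errors of the stated size,
\[
\tilde w_L\rho(H)e^{itH}=\tilde w_L\Phi(H)e^{it\Psi(H)}\rho(H)=e^{itH}\Phi(H)\tilde w_L\rho(H)=e^{itH}\tilde w_L\rho(H).
\]

(c) Write $b'(\lambda)=\int\beta(s)e^{is\lambda}ds$, where $\beta$ is a Schwartz function. By Duhamel's formula,
\[
[b(H),P]=\int_\R\beta(s)\int_0^1e^{i(1-u)sH}[H,P]e^{iusH}\,du\,ds .
\]
Put $B:=\tilde w_L\rho(H)$, so that $B[H,P]$ is trace-class. By (b), the operator $Be^{i(1-u)sH}[H,P]e^{iusH}$ equals $e^{i(1-u)sH}B[H,P]e^{iusH}$ up to $\aver sO(L^{-\infty})$ in trace norm. By cyclicity and (b) again, its trace equals $\Tr Be^{isH}[H,P]$ up to an error of the same size. Integrating in $u$ and $s$ gives the claim.
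\end{proof}

\begin{lemma}\label{lem:static}
For every $\rho\in C_c^\infty(\Delta)$,
\[
2\pi i\Tr\tilde w_L\,\rho(H)[H,P]\approx\int\rho(E)\,\cN(E)\,dE .
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\rho=\varphi'$ with $\varphi\in\fs$. Put $F=\varphi(H)$, $F_j=\varphi(H_j)$ and $J=J_P$. We compute $\Tr\tilde w_LJ(F)$ in two ways.

First, $F$ and $F_j$ agree off $\Omega_j^c$. Lemmas \ref{lem:stokes} and \ref{lem:basic}(c) give
\[
\Tr w_LJ(F)=-\sum_j\Theta(F;P,g_{j,L})\approx-\sum_j\Theta(F_j;P,g_{j,L}).
\]
Since $J(F)-J(F_j)\in\cL^\infty(\Omega_j^c)$, we also have $\Tr Y_{j,L}J(F)\approx\Tr Y_{j,L}J(F_j)$. We add these relations and apply Lemma \ref{lem:conserved}(c) with $\deg(P,g_{j,L})=n_j$. This yields
\[
2\pi i\Tr\tilde w_LJ(F)\approx\int\varphi'(E)\,\cN(E)\,dE .
\]

Second, let $\Phi\in C_c^\infty(\Delta)$ equal $1$ on the convex hull of $\supp\varphi'$. Then $(1-\Phi(H))G=0$, so the second expression in \eqref{eq:J} shows that
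\[
J(F)=\Phi(H)J(F)+(1-\Phi(H))J(F)\Phi(H).
\]
Insert $J(F)=X-F^2X+2FXF-XF^2$, where $X=[F,P]$. We obtain a finite sum of terms $c_1(H)Xc_2(H)$. In each term, both $c_i(H)$ lie in $\cL^\infty$, and at least one $c_i$ lies in $C_c^\infty(\Delta)$. The sum of the products $c_1c_2$ is $\Phi+(1-\Phi)\Phi$, which equals $1$ on $\supp\varphi'$. By cyclicity and Lemma \ref{lem:commute}(a),(c),
\[
\Tr\tilde w_Lc_1(H)Xc_2(H)\approx\Tr\tilde w_L(c_1c_2)(H)X\approx\Tr\tilde w_L(c_1c_2\varphi')(H)[H,P].
\]
Summing gives $\Tr\tilde w_LJ(F)\approx\Tr\tilde w_L\varphi'(H)[H,P]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T\ge1$. By Lemma \ref{lem:commute}(b), the trace of $\tilde w_L\varphi'(H)e^{itH}[H,P]e^{-itH}$ differs from its value at $t=0$ by $\aver tO(L^{-\infty})$. Averaging in $t$ and using Lemma \ref{lem:static}, we get
\begin{equation}\label{eq:avg}
\frac{2\pi}T\Tr\tilde w_L\varphi'(H)\big(P(T)-P\big)=\int\varphi'(E)\,\cN(E)\,dE+T\,O(L^{-\infty}).
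\end{equation}
It remains to replace $\tilde w_L$ by $w$. We claim that for some $\mu>0$, independent of $T$ and $L$,
\begin{equation}\label{eq:replace}
\norm{(\tilde w_L-w)\varphi'(H)(P(T)-P)}_1\le CL^\mu+T\,O(L^{-\infty}).
\end{equation}

We have $\tilde w_L-w=(w_L-w)+\sum_jY_{j,L}$. The function $w_L-w$ is supported in $\BB_{2L}$, so $\norm{(w_L-w)\varphi'(H)}_1\le CL^\mu$. For the other terms, put $\rho_t(\lambda):=\varphi'(\lambda)e^{it\lambda}$. Then
\[
\varphi'(H)\big(P(T)-P\big)=[\rho_T(H),P]e^{-iTH}-[\rho_0(H),P],
\]
so it suffices to bound $\norm{Y_{j,L}[\rho_t(H),P]}_1$ for $0\le t\le T$. Since $H_j$ is localized, the operators $\rho_t(H_j)$ are bounded in $\cL^\infty$ uniformly in $t\in\R$. Hence, by \eqref{eq:classes} and (R3),
\[
\norm{Y_{j,L}[\rho_t(H_j),P]}_1\le CL^\mu .
\]
Let $\Psi\in C_c^\infty(\Delta)$ be real, with $\Psi(\lambda)=\lambda$ on $\supp\varphi'$. Duhamel's formula gives
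\begin{align*}
\rho_t(H)-\rho_t(H_j)&=\big(\varphi'(H)-\varphi'(H_j)\big)e^{it\Psi(H)}\\
&\quad+i\int_0^t\rho_s(H_j)\big(\Psi(H)-\Psi(H_j)\big)e^{i(t-s)\Psi(H)}\,ds .
\end{align*}
The factors to the left of the unitaries are bounded in $\cL^1(\Omega_j^c)$, uniformly in $s$. After multiplication on the left by $Y_{j,L}$ or by $Y_{j,L}P$, the right-hand side therefore has trace norm $\aver tO(L^{-\infty})$. This proves \eqref{eq:replace}.

By \eqref{eq:avg} and \eqref{eq:replace}, the error in \eqref{eq:main} is at most $CL^\mu/T+C_NTL^{-N}$ for every $N$. The choice $L=T^{\eps/\mu}$ proves \eqref{eq:main}. The constancy of $\cN$ in the absence of eigenvalues of infinite multiplicity is part of Theorem \ref{thm:bulk}.

Finally, suppose that no $H_j$ has spectrum in $\Delta$. Then
\[
\varphi'(H)=w\varphi'(H)+\sum_jg_j\big(\varphi'(H)-\varphi'(H_j)\big).
\]
The first term lies in $\cL^1(\supp w)$ and the others are trace-class. So $\varphi'(H)[H,P]$ and $[H,P]\varphi'(H)$ are trace-class. In this case $\tilde w_L=w_L$ tends strongly to $1$, and the last claim follows from Lemma \ref{lem:static}.
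\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Let $\Delta'$ be an open interval with closure in $\Delta$, and let $\Psi\in C_c^\infty(\Delta)$ be real with $\Psi(\lambda)=\lambda$ on $\Delta'$. Put $A_L:=\tilde w_L(P-\frac12)$. The commutator
\[
[\Psi(H),A_L]=[\Psi(H),\tilde w_L](P-\tfrac12)+\tilde w_L[\Psi(H),P]
\]
is trace-class. For $\rho\in C_c^\infty(\Delta')$, Lemmas \ref{lem:commute} and \ref{lem:static} give $2\pi i\Tr\rho(H)[\Psi(H),A_L]\approx\int\rho\,\cN$. The left-hand side does not depend on $L$. Indeed, $A_L-A_{L'}\in\cL^\infty(Z)$ for a bounded set $Z$, because $g\mapsto\tilde g$ is linear, and so $\rho(H)(A_L-A_{L'})$ is trace-class. Thus equality holds for every $L$. Both sides are integrals of $\rho$ against finite measures, so
\begin{equation}\label{eq:measure}
2\pi i\Tr\one_S(H)[\Psi(H),A_L]=\int_S\cN(E)\,dE\qquad\text{for all Borel sets }S\subset\Delta'.
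\end{equation}
We also have $0\le\tilde g_{j,L}\le1$, and $\norm{\tilde g_{i,L}\tilde g_{j,L}}\to0$ for $i\ne j$ by \eqref{eq:classes} and (R3). Hence $\limsup\norm{\tilde w_L}\le1$ and $\limsup\norm{A_L}\le\frac12$.

We conclude with an estimate of Berger--Shaw type \cite{BS}. Let $S\subset\Delta'$ be a Borel set on which the absolutely continuous multiplicity is at most $m<\infty$. After removing a null set from $S$, we may assume that $H$ has no singular spectral measure on $S$. There is then a partial isometry $W$ into $L^2(S;\C^m)\subset L^2(\R_E;\C^m)$ with $W^*W=\one_S(H)$ and $W\Psi(H)=EW$. Choose $\eta\in C_c^\infty(\R)$ with $\eta(0)=1$ and $\norm{\eta'}_{L^1}=2$. The operators $K_R:=W^*\eta(D_E/R)W$ are trace-class and tend strongly to $\one_S(H)$ as $R\to\infty$. Moreover,
\[
\norm{[K_R,\Psi(H)]}_1\le\norm{\one_S\,R^{-1}\eta'(D_E/R)\,\one_S}_1\le\frac{m|S|}{2\pi}\norm{\eta'}_{L^1}=\frac{m|S|}\pi .
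\]
Since $\Tr K_R[\Psi(H),A_L]=\Tr[K_R,\Psi(H)]A_L$, letting $R\to\infty$ in \eqref{eq:measure} and then $L\to\infty$ gives
\[
\Big|\int_S\cN(E)\,dE\Big|\le m|S| .
\]
If the theorem were false, there would be such a set $S$ of positive measure on which $\cN$ is constant and $|\cN|>m$. This contradicts the last inequality.
\end{proof}

We close with four examples.

\medskip
\noindent\textbf{Example 1.}
Consider \eqref{eq:QB}. Compare Theorem \ref{thm:main} with \eqref{eq:QBformula} in the case $(B_-,m_-,V_-)=(-B_+,-m_+,V_+)$. Both \eqref{eq:QBI} and \eqref{eq:Kubo} are odd under this change of parameters, so $I_+=I(H_+;\alpha)$. Thus the half-integers of \cite{QB} are the Kubo traces \eqref{eq:Kubo}. The spectrum of $H_\pm$ is a discrete set of Landau levels, so $H_\pm$ are localized in every bounded interval by Lemma \ref{lem:fc}. Hence \eqref{eq:main} holds for every $\varphi\in\fs$, even when $\supp\varphi'$ contains Landau levels.

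\medskip
\noindent\textbf{Example 2.}
Let $\gamma$ be a continuous function of polynomial growth, let $\Omega_\pm=\{\pm(x-\gamma(y))>0\}$, and take $P=P(y)$. The potential $A=(0,B_\pm(x-\gamma(y)))$ on $\Omega_\pm$ describes a curved magnetic wall. Its bulk operators are gauge equivalent to those of Example 1, and \eqref{eq:Kubo} is gauge invariant. So \eqref{eq:QBformula} holds for this wall. It continues to hold after adding any measurable Hermitian matrix of polynomial growth that is supported within a bounded distance of the wall.

\medskip
\noindent\textbf{Example 3.}
Suppose that $E$ is not in the spectrum of $H_1$, and that $\sup|Q_2-Q_1|$ is less than the distance from $E$ to that spectrum. A straight interface between $H_1$ and $H_2$ has no spectrum near $E$, so Theorem \ref{thm:main} gives $I(H_1;E)=I(H_2;E)$. Consequently, the spectral gap case of Theorem \ref{thm:main} only requires that $Q-Q_j\to0$ at infinity in $\Omega_j$. To see this, replace $Q_j$ by $Q$ on $\Omega_j\setminus\BB_R$ for large $R$, remove $\overline{\BB_R}$ from $\Omega_j$, and shrink $\Delta$ slightly.

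\medskip
\noindent\textbf{Example 4.}
Let $Q_j$ be random, and suppose that for every $N$,
\[
\mathbb E\sup_{|h|\le\one_\Delta}\norm{\chi_ah(H_j)\chi_b}\le C_N\aver{a-b}^{-N}.
\]
Summing against $\aver a^{-3}\aver{a-b}^{N-3}$ shows that $H_j$ is almost surely localized in $\Delta$, with $\nu=3$. Bounds of this type are the output of multiscale analysis \cite{GK}, which is carried out near the band edges of gapped random Dirac operators in \cite{BCZ}. Theorems \ref{thm:main} and \ref{thm:ac} then hold for almost every realization of the bulks, simultaneously for all interfaces, cuts and windows.

\appendix
\section{Local operators and the Helffer--Sj\"ostrand formula}\label{sec:app}

We use cyclicity of the trace in the following form: if $A,B$ are bounded and both $AB$ and $BA$ are trace-class, then their traces are equal \cite[Chapter 3]{Simon}. The classes \eqref{eq:Lp} obey four rules, with bounds that depend only on the bounds in the hypotheses. Products and commutators in (R1) and (R2) preserve convergence, by dominated convergence.

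\begin{itemize}
\item[(R1)] The space $\cL^p(Z)$ is closed under adjoints and increases with $p$. A bounded function $u$ lies in $\cL^\infty(\supp u)$. The product of an element of $\cL^p(Z)$ and an element of $\cL^{p'}(Z')$ lies in $\cL^s(Z,Z')$, where $1/s=\min(1,1/p+1/p')$. To see this, insert $\sum_c\chi_c$ between the factors, and use H\"older's inequality together with $\aver{t}\le\sqrt2\aver{t'}\aver{t-t'}$.

\item[(R2)] If $A\in\cL^p$ and $f\in C_b^\infty$, then $[A,f]\in\cL^p(Z_f)$. Indeed, $\chi_a[A,f]\chi_b=0$ when $d(a,Z_f)>|a-b|+2$.

\item[(R3)] Let $Z,Z'$ be transverse. If $A\in\cL^p(Z,Z')$, then $\norm{\chi_aA\chi_b}_p\le C_N\aver a^{-N}\aver b^{-N}$ for all $N$. In particular, the trace is defined and continuous on $\cL^1(Z,Z')$. Summing the blocks gives two further bounds. If $A_L$ is bounded in $\cL^p(Z,Z'\setminus\BB_L)$, then $\norm{A_L}_p=O(L^{-\infty})$. If $A_L$ is bounded in $\cL^p(Z,Z'\cup\BB_{2L})$, then $\norm{A_L}_p=O(L^{\nu+2})$.

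\item[(R4)] If $A\in\cL^1$, $u,f\in C_b^\infty$, and $\supp u$ is transverse to $Z_f$, then $\Tr u[A,f]=0$. Indeed, the trace equals $\sum_a\Tr[u\chi_aA\chi_a,f]$, and each term vanishes.
\end{itemize}

We define the operator \eqref{eq:H} on the set of $\psi\in L^2\cap H^1_{\rm loc}$ with $H\psi\in L^2$. By local elliptic regularity, this is the domain of the adjoint of $H|_{C_c^\infty}$. For a bounded Lipschitz function $f$, we have $[H,f]=-i\sigma\cdot\nabla f$, where $\sigma=(\sigma_1,\sigma_2)$. Taking $f=\theta_L$ and mollifying shows that $C_c^\infty$ is dense in this domain for the graph norm. So $H$ is self-adjoint.

\begin{lemma}\label{lem:fc}
Let $H=H_0+Q$ and $H'=H_0+Q'$ be as in \eqref{eq:H}, with $Q=Q'$ off a closed set $S$. Let $\varphi\in\fs\cup C_c^\infty(\R)$, $\rho\in C_c^\infty(\R)$ and $f\in C_b^\infty$.
\begin{itemize}
\item[(a)] $\varphi(H)\in\cL^\infty$ with $\nu=0$, and $[\varphi(H),f]\in\cL^3(Z_f)$.
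\item[(b)] $\varphi(H)-\varphi(H')\in\cL^3(S)$ and $[\varphi(H)-\varphi(H'),f]\in\cL^{3/2}(S,Z_f)$.
\item[(c)] $\rho(H)\in\cL^1$ and $\rho(H)-\rho(H')\in\cL^1(S)$.
\end{itemize}
The bounds are uniform for $f$ and $\rho$ in bounded subsets of $C_b^\infty$ and $C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $z=E+it$ with $E$ in a bounded set and $t\ne0$, and put $R=(H-z)^{-1}$. If $u$ is bounded and $|\nabla u|\le|t|/2$, then $e^uHe^{-u}-H=i\sigma\cdot\nabla u$ has norm at most $|t|/2$. This gives the Combes--Thomas bound
\begin{equation}\label{eq:CT}
\norm{\one_ZR\one_{Z'}}\le2|t|^{-1}e^{-|t|\,d(Z,Z')/2}.
\end{equation}
Put $\tau:=\sgn(t)\max(|t|,1)$ and $\zeta_a:=\theta(\cdot-a)$. Then
\[
\chi_aR=\chi_a(H_0-i\tau)^{-1}\Big(\zeta_a+\big((z-i\tau-Q)\zeta_a+[H_0,\zeta_a]\big)R\Big).
\]
The inequality $\norm{u(r)v(D)}_3\le C\norm u_{L^3}\norm v_{L^3}$ \cite[Theorem 4.1]{Simon} gives $\norm{\chi_a(H_0-i\tau)^{-1}}_3\le C|\tau|^{-1/3}$. Combining these facts, we find that for $|t|\ge1$,
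\[
R=O(|t|^{-1})\ \text{ in }\cL^\infty,\qquad R=O(|t|^{-1/3})\ \text{ in }\cL^3\ \text{ with }\nu=q .
\]
For $|t|\le1$, the resolvent lies in the same classes, and each constant $C_N$ is bounded by a power of $|t|^{-1}$.

Choose an almost analytic extension $\tilde\varphi$ with $\tilde\varphi(E+it)=\varphi(E)$ for $|t|\ge1$, such that $\bar\partial\tilde\varphi$ is bounded, is supported in a vertical strip, and is $O(|t|^\infty)$ as $t\to0$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} takes the form
\[
\varphi(H)=\tfrac12\varphi(+\infty)+\lim_{n\to\infty}\frac1\pi\int_{|t|<n}\bar\partial\tilde\varphi(z)\,R\;d^2z,
\]
with a strong limit. For real numbers in place of $H$, this follows from the usual formula for the compactly supported function $\tilde\varphi(z)-\varphi(E)$, together with $\int_{-n}^n(\lambda-it)^{-1}dt=2\arctan(n/\lambda)$. The spectral theorem then gives the operator version.

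The first claim of (a) now follows from \eqref{eq:CT}. With $R'=(H'-z)^{-1}$, we have
\begin{gather*}
[R,f]=iR(\sigma\cdot\nabla f)R,\qquad R-R'=R(Q'-Q)R',\\
[R-R',f]=[R,f](Q'-Q)R'+R(Q'-Q)[R',f].
\end{gather*}
The last two identities hold on compactly supported functions, which $R$ and $R'$ map to exponentially decaying ones. The blocks of $Q'-Q$ satisfy \eqref{eq:Lp} with $p=\infty$ and $Z=S$. For large $|t|$, the three operators are therefore $O(|t|^{-4/3})$ in $\cL^3(Z_f)$, $O(|t|^{-4/3})$ in $\cL^3(S)$, and $O(|t|^{-5/3})$ in $\cL^{3/2}(S,Z_f)$, respectively. These bounds are integrable, which proves (a) and (b).

For (c), write $\rho(H)=(H-i)^{-3}\rho_3(H)$ with $\rho_3\in C_c^\infty(\R)$. This shows that $\rho(H)\in\cL^1$. If $\Phi\in C_c^\infty(\R)$ equals $1$ on $\supp\rho$, then
\[
\rho(H)-\rho(H')=\big(\rho(H)-\rho(H')\big)\Phi(H)+\rho(H')\big(\Phi(H)-\Phi(H')\big)\in\cL^1(S).\qedhere
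\]
\end{proof}

The last lemma contains the cancellation that makes the Kubo trace converge.

\begin{lemma}\label{lem:free}
Let $F_0=\varphi(H_0)$ with $\varphi\in\fs$. Then $\big[[F_0,f],[F_0,g]\big]\in\cL^1(Z_f,Z_g)$, uniformly for $f,g$ in bounded subsets of $C_b^\infty$.
\end{lemma}

\begin{proof}
Call this operator $A$. We use the pseudo-differential calculus in the classes $S^m_{1,0}$ \cite[Section 18.1]{Hormander}. The symbol $p(\xi)=\varphi(\sigma\cdot\xi)$ of $F_0$ lies in $S^0_{1,0}$, and it equals $\frac12(1+\sigma\cdot\xi/|\xi|)$ for large $|\xi|$. The commutator $[F_0,f]$ has order $-1$ and principal symbol $-i\nabla p\cdot\nabla f$. For large $|\xi|$, the matrix $p$ depends only on the angle of $\xi$. The principal symbols of $[F_0,f]$ and $[F_0,g]$ are then scalar multiples of the same matrix, so they commute. Hence $A$ has order $-3$, and it maps $L^2$ boundedly into $H^3$.

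It follows that the $n$-th singular value of $\chi_aA\chi_b$ is at most $Cn^{-3/2}$, uniformly in $a$ and $b$. Therefore
\[
\norm{\chi_aA\chi_b}_1\le\sum_{n\ge1}\min\big(\norm{\chi_aA\chi_b},Cn^{-3/2}\big)\le C'\norm{\chi_aA\chi_b}^{1/3}.
\]
Since $A\in\cL^\infty(Z_f,Z_g)$ by (R1) and (R2), the lemma follows.
\end{proof}

\end{document}
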